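\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Rational varieties with everywhere good reduction\\ and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\qed{{\hfill$\square$}}
\def\ov{\overline}
\def\sO{{\mathcal O}}
\def\sA{{\mathcal A}}
\def\sL{{\mathcal L}}
\def\sX{{\mathcal X}}
\def\sY{{\mathcal Y}}
\def\sZ{{\mathcal Z}}
\def\H{{\rm H}}
\def\N{{\rm N}}
\def\Gal{{\rm Gal}}
\def\Spec{{\rm Spec}}
\def\Pic{{\rm Pic}}
\def\Br{{\rm Br}}
\def\Hom{{\rm Hom}}
\def\inv{{\rm inv}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the number fields over which a geometrically rational variety with everywhere good reduction and a rational point can have a Brauer--Manin obstruction to weak approximation. Over each of these fields we construct a smooth projective scheme over the ring of integers which violates the Hasse principle. This applies to every number field whose units do not realise all signatures, for example to $\Q(\sqrt 3)$.
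\end{abstract}

\noindent\centerline{AMS Subject Classification: 14G12, 14F22, 11G35, 14M25}

\section*{Introduction}

For the Brauer group and the Brauer--Manin obstruction we refer to \cite{book}.

Let $k$ be a number field with ring of integers $\sO_k$, ring of ad\`eles $\A_k$ and algebraic closure $\ov k$. Varieties are geometrically integral, and $\ov X$ stands for $X\times_k\ov k$. We write $\Br_0(X)$ for the image of $\Br(k)$ in $\Br(X)$, and $X(\A_k)^\Br$ for the Brauer--Manin set. A variety has {\it everywhere good reduction} if it is the generic fibre of a smooth projective $\sO_k$-scheme. We call a finite extension of $k$ {\it unramified} if it is unramified at all finite places; real places are allowed to become complex.

This note is about the following question.

\bigskip

\noindent{\bf Question 1}. Over which number fields $k$ can the Hasse principle, or weak approximation, fail for a variety with everywhere good reduction?

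\bigskip

Poonen asked whether every non-empty smooth proper $\Z$-scheme has a section. Buzzard answered with the quadric of the lattice $E_8$, which has no real point \cite{MO1}. Dalawat then asked for a smooth proper scheme with points everywhere locally but no rational point, over $\Z$ or over another ring of integers \cite{MO2}. If one is free to choose the field, a natural source of examples is the Tate--Shafarevich group of an elliptic curve with everywhere good reduction, cf.\ \cite[\S 2.3]{BMP}. For a given field this source may be empty. For instance, by a theorem of Schoof there is no non-zero abelian scheme over $\Z[\sqrt3]$, see \cite[\S 2.2]{BMP}.

We study Question 1 for geometrically rational varieties. Here the Brauer--Manin obstruction is conjecturally the only one \cite[Conj.~14.1.2]{book}, and Colliot-Th\'el\`ene and Skorobogatov \cite{CS} proved that Brauer classes have constant evaluation at the primes of good reduction. (This fails for general varieties \cite{BN,P}.) Theorem \ref{wa} says that a geometrically rational variety with everywhere good reduction and a $k$-point can have a Brauer--Manin obstruction to weak approximation if and only if some real place of $k$ becomes complex in an unramified extension. Theorem \ref{hp} gives a counterexample to the Hasse principle over every such field. Obstructions coming from a real place go back to Swinnerton-Dyer \cite{SD}. Our task is to produce one with no bad prime at all, and with no further assumption on $\sO_k$.

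Together with the classical failure of the norm principle (Proposition \ref{knot}), this gives counterexamples to the Hasse principle whenever the narrow class group of $k$ is non-cyclic or differs from the class group (Corollary \ref{fields}). We do not settle the case $k=\Q$. Section \ref{rest} describes the fields that are left open.

\section{Preliminaries}

The first lemma is due to Brylinski and K\"unnemann, see \cite{CHS}. We include the proof of the form that we need.

\begin{lem}\label{fan}
Let $M$ be a lattice with an action of a finite group $G$, and let $\Phi$ be a finite subset of $\Hom(M,\Z)$. There is a smooth, projective, $G$-invariant fan in $M\otimes\R$ such that on each of its cones each element of $\Phi$ is non-negative or non-positive.
\end{lem}
{\it Proof} We can assume that $\Phi$ is $G$-stable and spans $\Hom(M,\Q)$. The kernels of its non-zero elements cut out a $G$-invariant fan. It is the normal fan of a zonotope, so it is projective. Its barycentric subdivision is simplicial and $G$-invariant. The rays of a cone of this subdivision are barycentres of cones of distinct dimensions, which implies the following property, inherited by all refinements:
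$$\text{if $x$ and $gx$ lie in the same cone, where $g\in G$, then $gx=x$.}\eqno(*)$$
A non-smooth simplicial cone with primitive generators $n_j$ contains a primitive lattice point $x=\sum a_jn_j$ with $0\le a_j<1$. By $(*)$ no cone contains two points of the orbit $Gx$. Hence the star subdivisions at these points commute, and their composite is $G$-invariant. It replaces each maximal cone that meets $Gx$ by cones of smaller multiplicity, so after finitely many steps the fan is smooth. All our subdivisions are sequences of star subdivisions, and these preserve projectivity \cite[\S 11.1]{CLS}. \qed

\medskip

Let $L/k$ be an unramified Galois extension with group $G$. Let $S$ be an $\sO_k$-torus split by $\sO_L$, with cocharacter lattice $M$. A fan as in Lemma \ref{fan} defines a smooth projective toric scheme over $\sO_L$ with a semilinear action of $G$. Since $\sO_L$ is finite \'etale over $\sO_k$, it descends to a smooth projective $\sO_k$-scheme in which $S$ is open and dense.

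\begin{lem}\label{weil}
Let $k'/k$ be an unramified extension, and let $X'$ be a geometrically rational variety over $k'$ with everywhere good reduction. Then the Weil restriction $X=R_{k'/k}(X')$ is geometrically rational and has everywhere good reduction. We have
$$X(k)=X'(k'),\qquad X(\A_k)=X'(\A_{k'}),\qquad X(\A_k)^\Br\subset X'(\A_{k'})^\Br.$$
\end{lem}
{\it Proof} Take the Weil restriction from $\sO_{k'}$ to $\sO_k$ of a smooth projective model of $X'$, see \cite[\S 7.6]{BLR}. After a finite \'etale base change it becomes the product of the conjugates of this model. This gives the first statement, and the two equalities hold by definition. Let $p:X_{k'}\to X'$ be the canonical map. For $A\in\Br(X')$, the pairing of an adelic point of $X$ with ${\rm cores}_{k'/k}(p^*A)$ equals the pairing of the corresponding adelic point of $X'$ with $A$. The inclusion follows. \qed

\begin{lem}\label{const}
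Let $X$ be a geometrically rational variety over $k$ with everywhere good reduction. The Galois action on $\Pic(\ov X)$ factors through $\Gal(L/k)$ for an unramified extension $L/k$. For every $A\in\Br(X)$ the evaluation map $X(k_v)\to\Br(k_v)$ is constant, except possibly when $v$ is a real place that becomes complex in $L$.
\end{lem}
{\it Proof} The group $\Pic(\ov X)$ is free of finite rank, and $\Br(\ov X)=0$. For every prime $\ell$ the group $\Pic(\ov X)$ embeds into $\H^2_{\rm \acute et}(\ov X,\Z_\ell(1))$. By smooth and proper base change the inertia groups at the primes not dividing $\ell$ act trivially on it. This gives $L$.

Let $v$ be finite, and let $\sX_v$ be a smooth projective model of $X_{k_v}$ over the ring of integers $\sO_v$. By \cite[Prop.~2.3]{CS} every algebraic class in $\Br(X_{k_v})$ is the sum of a constant class and an element of $\Br(\sX_v)$. The latter vanishes on $X(k_v)=\sX_v(\sO_v)$, because $\Br(\sO_v)=0$. If $v$ is archimedean and splits completely in $L$, then $\Br(X_{k_v})/\Br_0(X_{k_v})$ embeds into $\H^1(k_v,\Pic(\ov X))=0$. \qed

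\section{The pentagon relation and an Azumaya algebra}

In this section we fix the following data:

\medskip

$K/k$ is an unramified quadratic extension, with $\Gal(K/k)=\{1,\sigma\}$,

$\N$ is the norm from $\sO_K$ to $\sO_k$, or any base change of it,

$T=\G_m^5$ has coordinates $u_i$ indexed by $i\in\Z/5$,

$S=\G_m\times(R_{\sO_K/\sO_k}\G_m)^4$ has coordinates $u,z_1,\dots,z_4$,

$\varphi:S\to T$ is given by $u_0=u$ and $u_i=u\N(z_i)$ for $i=1,\dots,4$.

\medskip

\noindent Thus $\varphi$ is a smooth surjective homomorphism of $\sO_k$-tori. Over $\sO_K$ it is split, with kernel $\G_m^4$. Let $U\subset T$ be the closed subscheme given by
\begin{equation}
u_i+u_{i-1}u_{i+1}=1,\qquad i\in\Z/5, \label{pent}
\end{equation}
and let $V=\varphi^{-1}(U)$. The surface $U$ is the moduli space $M_{0,5}$ in its dihedral coordinates \cite{Brown}. Put $a=u_0$ and $b=u_2$. The equations with $i=0,1,2$ are equivalent to
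\begin{equation}
u_1=1-ab,\qquad u_3=\frac{1-b}{1-ab},\qquad u_4=\frac{1-a}{1-ab}, \label{par}
\end{equation}
and they imply the other two. So $U$ is isomorphic to an open subscheme of the affine plane, and $V_K\simeq U_K\times\G_m^4$ is a rational variety of dimension 6.

The whole construction rests on the following parity property.

\begin{lem}\label{odd}
Let $F$ be a field with a valuation $w:F^*\to\Z$. If $u_0,\dots,u_4\in F^*$ satisfy $(\ref{pent})$, then at least one $w(u_i)$ is even.
\end{lem}
{\it Proof} Suppose that all $w(u_i)$ are odd. Two of the three terms of (\ref{pent}) must have the same valuation. The terms $u_{i-1}u_{i+1}$ and $1$ have even valuation, while $u_i$ does not. Hence $w(u_{i+1})=-w(u_{i-1})$ for all $i$. Applying this five times we get $w(u_0)=-w(u_0)$, which is absurd. \qed

\medskip

Next we compactify $V$. Smoothness will be checked on the multiplication map, as in Tevelev's theory of tropical compactifications \cite{Te}. The argument works over the integers because the relations attached to a graph have coefficients $\pm1$.

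\begin{prop}\label{model}
There is a smooth projective $\sO_k$-scheme $\sY$ containing $V$ as a dense open subscheme. Its generic fibre $Y$ has a $k$-point.
\end{prop}
{\it Proof} Label the vertices of the complete graph on four vertices by the functions $0,\,ab,\,a,\,1$. By (\ref{par}), the differences along its six edges are the restrictions to $U$ of the following characters of $T$:
$$1,\quad a=u_0,\quad ab=u_0u_2,\quad 1-ab=u_1,\quad 1-a=u_1u_4,\quad a-ab=u_0u_1u_3.$$
Call these characters $x_e$, where $e$ runs over the edges. They generate the character group of $T$, and identify $T$ with $\G_m^6/\G_m$. In these homogeneous coordinates $U$ is cut out by the linear relations $\sum\pm x_e=0$ attached to the cycles of the graph. For any spanning tree, these relations are generated over $\Z$ by the three which express the remaining edges in terms of the edges of the tree.

Apply Lemma \ref{fan} to the cocharacter lattice of $S$, with $\Phi$ the set of characters $m_{ef}=(x_f/x_e)\circ\varphi$. We obtain a smooth projective $\sO_k$-scheme $\sZ\supset S$. Let $\sY$ be the schematic closure of $V$ in $\sZ$. To prove that $\sY$ is smooth we can extend scalars to $\sO_K$, and work in the affine chart $\sZ_\tau$ attached to a cone $\tau$.

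For any two edges, one of $m_{ef}$ and $m_{fe}$ is regular on $\sZ_\tau$. So we can order the edges in such a way that $m_{ef}$ is regular whenever $f$ precedes $e$. Go through the edges in this order, and keep an edge unless it forms a cycle with edges already kept. The result is a spanning tree, and the cycle attached to a discarded edge $e$ consists of $e$ and of edges of the tree that precede $e$. Hence $V\subset S$ is given by three equations
$$1=\sum_f\varepsilon_{ef}\,m_{ef},\qquad \varepsilon_{ef}\in\{0,\pm1\},$$
one for each discarded edge $e$, where $f$ runs over the edges of the tree preceding $e$. All these $m_{ef}$ are regular on $\sZ_\tau$, so the same equations define a closed subscheme $\sY_\tau\subset\sZ_\tau$.

Let $W\subset S\times\sZ_\tau$ be the scheme of pairs $(s,z)$ with $sz\in\sY_\tau$. It is isomorphic to $S\times\sY_\tau$. It is also the inverse image, under the smooth morphism $\varphi\times{\rm id}$, of the subscheme of $T\times\sZ_\tau$ given by
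$$x_e=\sum_f\varepsilon_{ef}\,x_f\,m_{ef}(z).$$
These equations express three coordinates on $T$ in terms of the other three, so this subscheme is isomorphic to an open subscheme of $\G_m^2\times\sZ_\tau$ over $\sZ_\tau$. It follows that the projection $W\to\sZ_\tau$ is smooth. Therefore $S\times\sY_\tau$, and hence $\sY_\tau$, is smooth over $\sO_K$. The inverse image of $S\subset\sZ_\tau$ under this projection is $S\times V$, and by flatness it is schematically dense in $S\times\sY_\tau$. Thus $\sY_\tau$ is the closure of $V$ in $\sZ_\tau$, and $\sY$ is smooth.

Finally, put $a=b=t^2$ in (\ref{par}). Then all $u_i$ are squares in $k((t))$, so all $u_i/u_0$ are norms from $K((t))$. This gives a $k((t))$-point of $V$, which specialises to a $k$-point of the projective variety $Y$. \qed

\medskip

We call a quadratic form on a vector bundle {\it non-singular} if the associated bilinear form is a perfect pairing. The quadric bundle defined by such a form is smooth over the base, also in characteristic 2. Since $\sO_K$ is \'etale over $\sO_k$, the form $\N$ is non-singular.

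\begin{prop}\label{alg}
There exist an Azumaya algebra $\sA$ on $\sY$, and a vector bundle $\sL$ of rank $2$ on $\sY$ with a non-singular quadratic form $q$, such that every point of $\sY$ has an open neighbourhood with an invertible function $\eta$ on which
\begin{equation}
\sA\simeq(\sO_K/\sO_k,\eta),\qquad q\simeq\eta\N. \label{loc}
\end{equation}
Over $V$ one can take $\eta=u$.
\end{prop}
{\it Proof} Let $\pi:\sY'\to\sY$ be the base change of $\Spec(\sO_K)\to\Spec(\sO_k)$. This is an \'etale double covering of regular integral schemes. We claim that the divisor of $u$ on $\sY$ is $\pi_*E$ for a divisor $E$ on $\sY'$.

Let $D\subset\sY$ be a prime divisor, horizontal or vertical, with valuation $w$. If $\pi^{-1}(D)$ has two components, then $D$ is the direct image of one of them. Otherwise $w$ has a unique extension to the function field of $\sY'$, and this extension is unramified. So each $w(\N(z_i))$ is even, and all $w(u_i)$ have the parity of $w(u)$. By Lemma \ref{odd} the integer $w(u)$ is even. As $2D=\pi_*\pi^*D$, the claim follows.

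Let $\sL=\pi_*\sO_{\sY'}(E)$, viewed inside the function field of $\sY'$, and let $q(z)=u\N(z)$. Let $\sA=\pi_*\sO_{\sY'}\oplus\sL j$, where $j^2=u$ and $jz=\sigma(z)j$. This is a sheaf of algebras because the divisor of $u$ on $\sY'$ is $E+\sigma E$. A line bundle on a semilocal scheme is trivial, so locally on $\sY$ the $\pi_*\sO_{\sY'}$-module $\sL$ has a generator $z_0$. The function $\eta=u\N(z_0)$ is invertible, and we have $q(zz_0)=\eta\N(z)$ and $(z_0j)^2=\eta$. This proves (\ref{loc}), which shows that $\sA$ is Azumaya and $q$ is non-singular. Since $u$ is invertible on $V$, we can choose $E$ disjoint from $\pi^{-1}(V)$ and take $z_0=1$ there. \qed

\medskip

Let $\Sigma$ be the set of real places of $k$ that become complex in $K$.

\begin{prop}\label{eval}
{\rm (i)} If $v\notin\Sigma$, then $\sA(Q)=0$ for all $Q\in Y(k_v)$.

{\rm (ii)} If $v\in\Sigma$ and $Q\in Y(k_v)$, then the fibre $q_Q$ of $q$ is a definite form. We have $\inv_v\sA(Q)=0$ if $q_Q$ is positive, and $\inv_v\sA(Q)=1/2$ if $q_Q$ is negative. Both cases occur.
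\end{prop}
{\it Proof} If $v$ is finite, then $Q$ extends to an $\sO_v$-point of $\sY$, so $\sA(Q)$ comes from $\Br(\sO_v)=0$. If $v\notin\Sigma$ is archimedean, then $K$ embeds into $k_v$, so $\sA(Q)=0$ by (\ref{loc}). If $v\in\Sigma$, then (\ref{loc}) gives $q_Q\simeq\eta(Q)(x^2+y^2)$ and $\sA(Q)=(-1,\eta(Q))$.

The equation $\rho+\rho^2=1$ has a positive root and a negative root. For either of them the values $u=\rho$, $z_1=\dots=z_4=1$ define a real point of $V$, at which $\eta=\rho$. \qed

\section{Counterexamples over rings of integers}

We can now prove our two theorems.

\begin{theo}\label{wa}
For a number field $k$ the following are equivalent:

{\rm (i)} some real place of $k$ becomes complex in an unramified extension of $k$;

{\rm (ii)} there is a geometrically rational variety $X$ over $k$ with everywhere good reduction such that $X(k)\ne\emptyset$ and $X(\A_k)^\Br\ne X(\A_k)$.
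\end{theo}
{\it Proof} Assume (i). Then there is an unramified Galois extension $K/k$ whose Galois group contains a non-trivial complex conjugation. Let $k'$ be its fixed field. The extension $K/k'$ is unramified and quadratic, and a real place of $k'$ becomes complex in $K$. By Lemma \ref{weil} we can assume that $k'=k$. The variety $Y$ of Proposition \ref{model} is geometrically rational, has everywhere good reduction, and has a $k$-point. Choose $v\in\Sigma$. By Proposition \ref{eval} (ii) we can change the $v$-component of the adelic point given by this $k$-point so as to change $\inv_v\sA$. The new adelic point is not orthogonal to $\sA$. This proves (ii).

If (i) fails, then by Lemma \ref{const} all evaluation maps of all elements of $\Br(X)$ are constant. So $X(\A_k)^\Br$ is either empty or equal to $X(\A_k)$, and (ii) fails. \qed

\medskip

To pass to the Hasse principle we discard the real points with the wrong sign. As in Buzzard's example, this is done by a quadric which is smooth at all primes and definite over $\R$.

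\begin{theo}\label{hp}
Let $k$ be a number field with a real place that becomes complex in an unramified extension $K/k$. There is a smooth projective $\sO_k$-scheme whose generic fibre $X$ is a geometrically rational variety such that
$$X(\A_k)\ne\emptyset,\qquad X(\A_k)^\Br=\emptyset.$$
In particular, $X(k)=\emptyset$. If $K/k$ is quadratic, one can take $X$ of dimension $10$.
\end{theo}
{\it Proof} As before, Lemma \ref{weil} reduces us to the case when $K/k$ is quadratic. We use the notation of the previous section. Choose $c\in k^*$ which is negative at exactly one place of $\Sigma$. Consider the quadratic form
$$r(y,y')=c\,(\N(y)+\N(y'))$$
on the 4-dimensional $k$-vector space $K\oplus K$. If $v\notin\Sigma$, then $K\otimes_kk_v$ is either split or an unramified extension of a $p$-adic field, so $-1$ is a norm from it. Hence over $k_v$ the form $r$ is isomorphic to $c\N\perp-c\N$, which is hyperbolic.

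At a prime where $c$ is a unit, $r$ is non-singular on the completion of $\sO_K\oplus\sO_K$. At each of the finitely many other primes, $r$ is non-singular on the $\sO_v$-span of a hyperbolic basis. These local lattices are the completions of an $\sO_k$-lattice $\Lambda\subset K\oplus K$, on which $r$ is a non-singular form with values in $\sO_k$.

Let $\sX\to\sY$ be the quadric bundle defined by the form $q\perp-r$ on the vector bundle $\sL\oplus(\Lambda\otimes_{\sO_k}\sO_\sY)$ of rank 6. This form is non-singular. So $\sX$ is smooth and projective over $\sY$, and hence over $\sO_k$, where it has relative dimension $6+4=10$. Its generic fibre $X$ is geometrically rational, because $Y$ is, and $r$ is isotropic over $\ov k$.

Let $v\notin\Sigma$. Then $r$ is isotropic over $k_v$, so $X(k_v)\to Y(k_v)$ is surjective and $X(k_v)\ne\emptyset$. By Proposition \ref{eval} (i) the pullback of $\sA$ vanishes on $X(k_v)$.

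Let $v\in\Sigma$. Then $r$ is definite, with the sign of $c$ at $v$. A point $Q\in Y(k_v)$ lifts to $X(k_v)$ if and only if $q_Q\perp-r$ is indefinite, that is, if and only if $q_Q$ has the sign of $c$. By Proposition \ref{eval} (ii) such points exist. Moreover, $\inv_v\sA$ is identically $0$ on $X(k_v)$ if $c$ is positive at $v$, and identically $1/2$ if $c$ is negative at $v$.

Thus $X(\A_k)\neq\emptyset$, and the local invariants of $\sA$ add up to $1/2$ at every adelic point of $X$. \qed

\medskip

There is a second source of examples, which does not need real places. Its arithmetic content is classical, see \cite{Sch} and \cite[\S 11.4]{Tate}; we only add the integral model.

\begin{prop}\label{knot}
Assume that $k$ has an unramified Galois extension whose Galois group has a non-cyclic Sylow subgroup. Then there is a geometrically rational variety $X$ over $k$ with everywhere good reduction such that $X(\A_k)\ne\emptyset$ and $X(\A_k)^\Br=\emptyset$.
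\end{prop}
{\it Proof} A non-cyclic $\ell$-group has a quotient $G=(\Z/\ell)^2$. By Lemma \ref{weil} we can therefore assume that there is an unramified extension $L/k$ with group $G$. All its decomposition groups are cyclic. By \cite[\S 11.4]{Tate}, the group of elements of $k^*$ that are norms from $L$ everywhere locally, modulo global norms, is dual to $\H^3(G,\Z)\simeq\Z/\ell$. Let $c$ represent a non-zero class.

Since $c$ is the norm of an id\`ele, $c\sO_k$ is the norm of a fractional ideal $\mathfrak a$ of $L$. The $\sO_k$-scheme $\mathcal E$ of generators of the $\sO_L$-module $\mathfrak a$ that have norm $c$ is a torsor under the norm one torus $T_1$ of $\sO_L/\sO_k$. Let $\sZ$ be a smooth projective equivariant compactification of $T_1$ given by Lemma \ref{fan}. Over $\sO_L$ the torus $T_1$ is split, so $\mathcal E$ is Zariski locally trivial there. Thus over $\sO_L$ the contracted product $\mathcal E\times^{T_1}\sZ$ is a smooth proper scheme, and an invariant ample divisor on the toric scheme shows that it is projective. By Galois descent we obtain a smooth projective $\sO_k$-scheme. Its generic fibre $X$ is a compactification of the variety $\N_{L/k}(z)=c$, so $X(\A_k)\neq\emptyset$. For torsors under tori the Brauer--Manin obstruction on a smooth compactification is the only obstruction to the Hasse principle \cite[\S 8]{San}. As $c$ is not a norm, $X(\A_k)^\Br=\emptyset$. \qed

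\begin{cor}\label{fields}
The Hasse principle fails for some geometrically rational variety over $k$ with everywhere good reduction in each of the following cases:

{\rm (i)} the units of $\sO_k$ do not realise all signatures;

{\rm (ii)} the narrow class group of $k$ is not cyclic.

\noindent In particular, it fails over every real quadratic field with no unit of norm $-1$, and over every quadratic field with at least three ramified primes.
\end{cor}
{\it Proof} In case (i) the narrow Hilbert class field is larger than the Hilbert class field, so some real place becomes complex in it and Theorem \ref{hp} applies. In case (ii) apply Proposition \ref{knot} to the narrow Hilbert class field. By genus theory, the narrow class group of a quadratic field with $t$ ramified primes has 2-rank $t-1$. \qed

\medskip

Here is an explicit example. Let $k=\Q(\sqrt3)$. The extension $K=k(\sqrt{-1})=\Q(\zeta_{12})$ is unramified, and we can take $c=\sqrt3$. The equations
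$$u_i+u_{i-1}u_{i+1}=1\quad(i\in\Z/5),\qquad u_i=u_0(x_i^2+y_i^2)\ne0\quad(i=1,\dots,4),$$
$$u_0(x_0^2+y_0^2)=\sqrt3\,(t_1^2+t_2^2+t_3^2+t_4^2),$$
where $(x_0:y_0:t_1:t_2:t_3:t_4)$ are homogeneous coordinates, define a dense open subset of $X$. So this variety has a smooth projective model over the principal ideal domain $\Z[\sqrt3]$, with points over all completions of $k$ and none over $k$. By Schoof's theorem quoted in the introduction, no curve has these properties.

\section{The remaining fields}\label{rest}

For the Hasse principle we have not found a necessary and sufficient condition on $k$. The fields not covered by Theorem \ref{hp} and Proposition \ref{knot} are those for which, in every unramified Galois extension, all real places split and all Sylow subgroups of the Galois group are cyclic.

\medskip

\noindent{\bf Question 2}. Suppose that $k$ has a non-trivial unramified extension. Is there a geometrically rational variety over $k$ with everywhere good reduction which violates the Hasse principle?

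\medskip

The following standard argument explains the hypothesis in this question, and shows why our method cannot reach $\Q$.

\begin{prop}\label{simply}
Let $k$ be a number field with no non-trivial unramified extension. Let $X$ be a variety over $k$ with everywhere good reduction such that $\Pic(\ov X)$ is torsion-free. Then $\Br(X)/\Br_0(X)$ embeds into $\Br(\ov X)$. In particular, if $X$ is geometrically rational, then $X(\A_k)^\Br=X(\A_k)$.
\end{prop}
{\it Proof} A torsion-free geometric Picard group is free of finite rank. As in the proof of Lemma \ref{const}, the Galois action on it is unramified, and hence trivial. So $\H^1(k,\Pic(\ov X))=0$, and the Hochschild--Serre spectral sequence gives the embedding. \qed

\bigskip

\noindent{\bf Remark}. Let $X$ be a variety over $\Q$ with everywhere good reduction. By the theorem of Abrashkin and Fontaine we have $\H^1(X,\sO_X)=\H^2(X,\sO_X)=0$, see \cite{F} or \cite[\S 2.2]{BMP}. Then $\Pic(\ov X)\simeq\H^2(X(\C),\Z)$, and $\Br(\ov X)$ is isomorphic to the torsion subgroup of $\H^3(X(\C),\Z)$. By Proposition \ref{simply}, a Brauer--Manin obstruction on $X$ would require torsion in one of these two cohomology groups. We do not know whether this can occur.

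\begin{thebibliography}{99}

\bibitem{BMP} F. Bernasconi, G. Martin and Zs. Patakfalvi. On surfaces with smooth projective models over $\Z$. arXiv:2601.13277.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud. {\it N\'eron models}. Springer, 1990.

\bibitem{BN} M. Bright and R. Newton. Evaluating the wild Brauer group. {\it Invent. Math.} {\bf 234} (2023) 819--891.

\bibitem{Brown} F. Brown. Multiple zeta values and periods of moduli spaces $\ov{\mathfrak M}_{0,n}$. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 42} (2009) 371--489.

\bibitem{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and A.N. Skorobogatov. Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann). {\it Expo. Math.} {\bf 23} (2005) 161--170.

\bibitem{CS} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov. Good reduction of the Brauer--Manin obstruction. {\it Trans. Amer. Math. Soc.} {\bf 365} (2013) 579--590.

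\bibitem{book} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov. {\it The Brauer--Grothendieck group}. Springer, 2021.

\bibitem{CLS} D. Cox, J. Little and H. Schenck. {\it Toric varieties}. Amer. Math. Soc., 2011.

\bibitem{MO2} C.S. Dalawat. Questions on smooth proper schemes over $\Z$, and over rings of integers, with points everywhere locally. MathOverflow.

\bibitem{F} J.-M. Fontaine. Sch\'emas propres et lisses sur $\Z$. In: {\it Proceedings of the Indo-French conference on geometry}, Hindustan Book Agency, 1993, 43--56.

\bibitem{P} M. Pagano. An example of a Brauer--Manin obstruction to weak approximation at a prime with good reduction. arXiv:2102.08022.

\bibitem{MO1} B. Poonen. Smooth proper scheme over $\Z$. MathOverflow, 2009, with an answer by K. Buzzard.

\bibitem{San} J.-J. Sansuc. Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres. {\it J. reine angew. Math.} {\bf 327} (1981) 12--80.

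\bibitem{Sch} A. Scholz. Totale Normenreste, die keine Normen sind, als Erzeuger nichtabelscher K\"orpererweiterungen I. {\it J. reine angew. Math.} {\bf 175} (1936) 100--107.

\bibitem{SD} H.P.F. Swinnerton-Dyer. Two special cubic surfaces. {\it Mathematika} {\bf 9} (1962) 54--56.

\bibitem{Tate} J. Tate. Global class field theory. In: {\it Algebraic number theory} (J.W.S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem{Te} J. Tevelev. Compactifications of subvarieties of tori. {\it Amer. J. Math.} {\bf 129} (2007) 1087--1104.

\end{thebibliography}

\end{document}
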